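\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sect}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection.\ #1}\end{center}\nopagebreak}
\newcommand{\subsect}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $\Box$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\bt}{{\bf t}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ar}{{\rm Ar}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Dense monodromy groups of variations of Hodge structure}

\sect{Introduction}

A polarized variation of real Hodge structure over a projective manifold
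determines a finitely generated subgroup $\Gamma$ of a real Lie group, its
monodromy group. Hodge theory says a good deal about the Zariski closure of
$\Gamma$, which has to be reductive and of Hodge type \cite{HBLS}. It says much
less about $\Gamma$ itself, and the inverse problem, to decide whether a given
group occurs, is open.

This problem falls into two parts, because a Zariski dense subgroup of a
connected simple Lie group is either discrete or dense. The discrete part
includes the questions about arithmeticity going back to Griffiths and Schmid
\cite{GS}. We will be concerned with the dense part, when the period domain is a
bounded symmetric domain $D$. A variation is then simply an equivariant
holomorphic map to $D$. So we are asking whether the non-Hausdorff quotient
$\Gamma\backslash D$ contains a compact holomorphic curve which carries all of
$\Gamma$.

Prescribing monodromy is a classical subject when the target has dimension one.
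Haupt \cite{Haupt} treated translations of $\cc$, and Gallo, Kapovich and Marden
\cite{GKM} treated the projective line. For the disc there is the work of Tan
\cite{Tan} and Mathews \cite{Mathews}, among others. These authors study the
finer question in which the topological surface is fixed. They can build their
maps by cutting and pasting, since a surface spread over a Riemann surface
acquires a complex structure for free.

This is no longer so in higher dimension. Higgs bundles give many equivariant
holomorphic curves (see Loftin and McIntosh \cite{LM} for the two-dimensional
ball), but the monodromy comes from solving a differential equation and cannot
be chosen in advance. Hypergeometric functions \cite{DM} give special families
of groups. Deroin and Tholozan \cite{DT}, and then Tholozan and Toulisse
\cite{TT} in higher rank, found open sets of representations which underlie
variations. Their base is a punctured sphere, and the local monodromies are in
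general of infinite order, so the punctures cannot be removed by a covering.
Recently Baldi and Lam \cite{BL} used Fuchsian groups to obtain non-integral
rational variations on projective curves. They remark that they know no strategy
for producing nontrivial examples with monodromy bigger than $SL_2$.

\begin{center}$\ast\qquad\ast\qquad\ast$\end{center}

There is one visible obstruction. The invariant K\"ahler form of $D$ defines the
{\em Toledo class} $\kappa_\Gamma\in H^2(\Gamma,\rr)$, and this class is positive
on a compact holomorphic curve. Thus a free group never occurs. We will show
that in dimension two there is no other obstruction:

\begin{quote}
{\em A finitely generated dense subgroup of $PU(2,1)$ is the monodromy group of
a period map from a compact Riemann surface to the ball if and only if its
Toledo class is nonzero.}
\end{quote}

The same criterion holds in every dimension for groups which contain a
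reflection (Theorem \ref{main}). This applies to all balls, and to the domains
of type IV, which classify Hodge structures of K3 type. One may think of the
statement as what remains of Kodaira's embedding theorem when the group is
dense. As an application, the $S$-arithmetic groups $U(n,1)(\zz[i,1/N])$ and
$O^+(2,n)(\zz[1/N])$, taken modulo scalars, are exactly the monodromy groups of
variations on projective curves.

The theorem is stated in \S 2. In \S 3 we degenerate the automorphism group of
$D$ to a group of Euclidean motions. In \S 4 we show that an equivariant curve
survives every small change of its monodromy, provided that we insert some slits
or handles. Killing an $H^1$ by adding to a curve is an idea of Koll\'ar, Miyaoka
and Mori \cite{KMM} and of Graber, Harris and Starr \cite{GHS}. This is the only
step which needs the hypothesis of dimension two or of a reflection.

We then cut a cycle of positive Toledo number into small pairs of pants (\S 6).
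In the Euclidean limit each of these is the double of a plane triangle. Some are
holomorphic, like the spheres of \cite{DT}, and the others are antiholomorphic.
The main point, proved in \S 5, is that the first kind can absorb the second as
soon as they have greater total area. In \S 7 we glue the resulting curves along
their ends. The plan of making a closed surface by matching the cuffs of pairs
of pants is familiar from Kahn and Markovic \cite{KM}. The last section
discusses the case which is left open.

\sect{The Toledo class}

Let $D\subset\cc^n$ be an irreducible bounded symmetric domain in its
Harish-Chandra realization. Let $G$ be its group of biholomorphisms and $K$ the
stabilizer of the origin. A superscript $0$ denotes the identity component. We
use the following standard facts \cite{Loos}.

The domain is the unit ball of a $K$-invariant norm $\|\cdot\|$. The group $K$
meets every component of $G$, and it acts linearly and preserves a Hermitian
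norm $|\cdot|$. The group $K^0$ is irreducible on $\cc^n$. It contains the circle
$Z$ of scalars, and $K^0/Z$ has finite fundamental group. The space $\cc^n$ is an
open cell in the compact dual $\check D$, and $G_\cc:={\rm Aut}(\check D)$
contains $G$, the translations and the dilations. The stabilizer of $0$ in
$G_\cc$ is the semidirect product of a group acting linearly on $\cc^n$ with a
normal vector subgroup.

We also need the {\em polydisc theorem}. There are orthonormal vectors
$e_1,\ldots,e_R$, all in one $K^0$-orbit, whose phases can be changed
independently by elements of $K^0$, and such that each $v\neq0$ is
$K^0$-conjugate to $c_1e_1+\cdots+c_me_m$ with $c_i>0$. The least such $m$ is the
{\em rank} of $v$. For the ball, $G=PU(n,1)$, $K=U(n)$, and $R=1$.

Let $\omega$ be the invariant K\"ahler form which agrees with the Euclidean form
at $0$. Let $\Ar(a,b,c)$ be its integral over a triangle with geodesic sides and
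vertices $a,b,c$. For $\Gamma\subset G$ the cocycle
$\Ar(\gamma_0(0),\gamma_1(0),\gamma_2(0))$ defines the class
$\kappa_\Gamma\in H^2(\Gamma,\rr)$. If $\Sigma$ is a closed oriented surface and
$\rho:\pi_1(\Sigma)\to\Gamma$, then
$$
\langle\rho^*\kappa_\Gamma,[\Sigma]\rangle=\int_\Sigma\phi^*\omega
$$
for any piecewise smooth equivariant map $\phi:\tilde\Sigma\to D$. This is the
{\em Toledo number} of $\rho$ \cite{Toledo}. Every class in $H_2(\Gamma,\zz)$ is
carried by a surface, so $\kappa_\Gamma\neq0$ exactly when some such $\rho$ has
positive Toledo number.

A {\em period map} on a connected complex manifold $X$ is a representation
$\rho:\pi_1(X)\to G$ together with an equivariant holomorphic map
$f:\tilde X\to D$. It gives the adjoint local system a polarized variation of
real Hodge structure. Its {\em monodromy group} is the image of $\rho$. We call
$\Gamma\subset G$ {\em dense} if its closure contains $G^0$. A {\em reflection} is
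an element of finite order whose fixed set in $D$ is a hypersurface.

\begin{theorem}\label{main}
Let $\Gamma\subset G$ be finitely generated and dense. Suppose either that
$n\leq2$, or that $\Gamma$ contains a reflection. The following are equivalent:
\begin{enumerate}
\item $\kappa_\Gamma\neq0$;
\item $\Gamma$ is the monodromy group of a period map on a compact Riemann
surface;
\item $\Gamma$ is the monodromy group of a period map on a compact K\"ahler
manifold.
\end{enumerate}
In {\rm (2)} the image of the period map can be made to contain any given finite
subset of $D$.
\end{theorem}

Clearly (2) implies (3). Given (3), the map $f$ is not constant, because $\Gamma$
has no fixed point. So $f^*\omega$ descends to a nonzero semipositive form. Its
product with the appropriate power of the K\"ahler form has positive integral,
and hence $\rho^*\kappa_\Gamma\neq0$. It remains to go from (1) to (2).

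Fix from now on a group $\Gamma$ as in the theorem. When $n\geq3$, we conjugate
$\Gamma$ and take a power of the reflection, so that in suitable unitary
coordinates $\Gamma$ contains
$$
r={\rm diag}(1,\ldots,1,e^{2\pi i/k}),\qquad k\geq2 .
$$

\sect{Degeneration to Euclidean motions}

For $\eps>0$ put $D_\eps=\eps^{-1}D$. Let $G_\eps$ and $\Gamma_\eps$ be the
corresponding conjugates of $G$ and $\Gamma$ in $G_\cc$. Put $D_0=\cc^n$ and
$G_0=K\ltimes\cc^n$. The dilations form the one-parameter group which splits the
Hodge filtration at the origin, so this is a Rees degeneration of the kind used
in \cite[\S 5]{Hfil}.

Regard $y\in\cc^n$ as a constant vector field. There is a quadratic vector field
$y^*$, real-linear in $y$, such that the Cartan decomposition of $G$ reads
$g=\exp(y+y^*)u$ with $u\in K$. Hence for all $\eps\geq0$
$$
G_\eps=\{T^\eps_yu:\ y\in\cc^n,\ u\in K\},\qquad T^\eps_y=\exp(y+\eps^2y^*).
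$$
Let $H=Z\ltimes\cc^n$, a normal subgroup of $G_0$. An element of $H$ whose linear
part is not $1$ will be called a {\em rotation}.

\begin{lemma}\label{approx}
{\rm (i)} Any neighborhood in $G_\cc$ of an element of $K^0\ltimes\cc^n$ meets
$\Gamma_\eps$ for all small $\eps>0$.

{\rm (ii)} Let $g$ be the rotation with center $m$ and multiplier
$e^{2\pi i\alpha}$, where $0<\alpha<1$. If $\eps$ is small and $g'\in G_\eps$ is
close to $g$, then $g'=he^{2\pi iA}h^{-1}$, with $h\in G_\eps$ close to $T^0_m$ and
$A$ Hermitian and close to $\alpha I$. The point $h(0)$ is the only fixed point
of $g'$ in $D_\eps$.
\end{lemma}
{\em Proof:} Part (i) follows from the continuity of $T^\eps_y$ and the density
of $\Gamma$. For (ii), the implicit function theorem gives a fixed point $m'$ of
$g'$ near $m$, and then a vector $y$ near $m$ with $T^\eps_y(0)=m'$. Put
$h=T^\eps_y$. Then $h^{-1}g'h$ lies in $K$ and is close to $e^{2\pi i\alpha}I$.
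\eop

\subsect{Curves with ends}

Let $\eps\geq0$ and let $\Lambda\subset G_\eps$ be a subgroup. A {\em
$\Lambda$-curve} consists of a nonempty compact Riemann surface $C$, possibly
disconnected, a finite subset $S$, a flat bundle on $C-S$ with fiber $D_\eps$ and
structure group $\Lambda$, and a holomorphic section $f$. The expression of $f$
in a flat chart is a {\em branch}; any $\Lambda$-translate of a branch is again a
branch. We impose three conditions.
\begin{itemize}
\item The branches are nonconstant.
\item At each $x\in S$ the local monodromy either has finite order or has a
unique fixed point in $D_\eps$.
\item The branches are bounded near $S$. This is automatic if $\eps>0$.
\end{itemize}
The points of $S$ where the local monodromy has a unique fixed point are the
{\em ends}. The {\em boundary} of the curve is the list of the $\Lambda$-conjugacy
classes of the monodromies of positive loops around the ends. A curve is {\em
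closed} if it has no ends.

In a coordinate $z$ centered at $x\in S$, a branch can be written
\begin{equation}\label{local}
f=h_x\big(z^{A_x}a_x(z)\big),\qquad\mbox{with local monodromy }\ 
h_xe^{2\pi iA_x}h_x^{-1}.
\end{equation}
Here $h_x\in G_\eps$, the matrix $A_x$ is Hermitian with eigenvalues in $[0,1)$,
and $a_x$ is holomorphic at $0$. Indeed, choose $h_x$ so that $h_x(0)$ is fixed
by the monodromy. Then $z^{-A_x}h_x^{-1}(f)$ is single valued and is $o(1/|z|)$.
The point $x$ is an end exactly when $A_x$ is positive definite.

We may also add an ordinary point $x$ to $S$. For such a {\em marked point} we
use (\ref{local}) with $A_x=I$ and $h_x(0)=f(x)$.

\sect{Deforming a curve}

Let $\eps_0$ be $0$ or $1$, and let $C$ be a $G_{\eps_0}$-curve. By marking points
we may suppose that every component meets $S$. Next to each $x\in S$ fix a base
point, a branch, and an expression (\ref{local}). The flat bundle is then a
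representation $\rho$ of the fundamental groupoid of $C-S$ on these base points.
This groupoid is free.

A {\em node} is a pair of distinct points $x,y\in S$ such that $h_x=h_y$, the
matrices $A_x,A_y$ are positive definite, and $A_x+A_y$ is $I$ or $2I$. Fix a
collection of disjoint nodes, which may be empty.

A {\em perturbation} consists of a number $\eps>0$ (equal to $1$ if $\eps_0=1$), a
representation $\rho'$ in $\Gamma_\eps$, elements $h'_x\in G_\eps$, and Hermitian
matrices $A'_x$. We require that the local monodromy of $\rho'$ at $x$ be
$h'_xe^{2\pi iA'_x}(h'_x)^{-1}$, that the relations defining the nodes still hold,
and that $A'_x=A_x$ unless $x$ is an end.

\begin{proposition}\label{deform}
Let $W\subset C$ be an open set meeting every component. Each perturbation
sufficiently close to $(\eps_0,\rho,h_x,A_x)$ gives a $\Gamma_\eps$-curve $C'$ with
the following properties.
\begin{enumerate}
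\item It is obtained from $C$ by joining the two points of each node with a
neck, and by making changes in finitely many small discs in $W-S$. Elsewhere its
flat bundle is $\rho'$. No new ends are created.
\item The two chosen branches at a node continue into each other through the
neck.
\item At every other $x\in S$, the section has the form (\ref{local}) with
$h'_x$ and $A'_x$.
\end{enumerate}
\end{proposition}

The proof takes up the next two subsections. On $C-S$ let $\Tt$ be the pullback
by $f$ of the vertical tangent bundle. Extend it to a vector bundle on $C$ by
declaring that its holomorphic sections near $x\in S$ are the
$(h_x)_*(z^{A_x}b(z))$ with $b$ holomorphic. The obstructions lie in
$H^1(C,\Tt)$. A finite set of polar parts of sections of $\Tt$ defines a class in
this space. By Serre duality the class is determined by its residue pairings
with the forms $\sigma\in H^0(C,\Tt^*\otimes\Omega^1_C)$.

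\subsect{Slits and handles}

Given $\sigma\neq0$, we construct a local family of maps containing $f$ with two
properties. Its tangent space contains all the holomorphic sections of $\Tt$ on
the discs concerned. It also contains a meromorphic section whose polar part
pairs nontrivially with $\sigma$.

Choose $p\in W-S$ with $\sigma(p)\neq0$ and $df(p)\neq0$. Choose a coordinate $z$
and a branch at $p$, and $g\in G^0_{\eps_0}$ with $g(0)=f(p)$. We are free to
multiply $g$ on the right by an element of $K^0$.

{\em Slits, for $n\geq3$.} Write $g^{-1}(f)=(a(z),zb(z))$ in $\cc^{n-1}\times\cc$,
and let $e$ be the last basis vector. We can choose $g$ so that $b(0)\neq0$ and
$\sigma(p)(g_*e)\neq0$. Indeed both quantities are real analytic functions on the
connected group $K^0$, and by irreducibility neither vanishes identically.
Consider the maps
\begin{equation}\label{slit}
g\Big(a(z),\ z\big(1-s/z-t/z^2\big)^{1/k}b(z)\Big),
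\end{equation}
where $a,b$ now vary among holomorphic functions and $s,t$ are small complex
numbers. They are single valued on an annulus around $p$. Inside the annulus the
factor of $b$ is $(z^{k-2}(z^2-sz-t))^{1/k}$. So they extend as bounded
multivalued maps, with monodromy in the group generated by $grg^{-1}$. The
tangent vectors to the family at $f$ are
$$
g_*\Big(\dot a,\ z\dot b-\frac1k\big(\dot s+\dot t/z\big)b\Big).
$$
Since $b(0)\neq0$, those with $\dot t=0$ give all holomorphic sections. The
parameter $t$ gives a simple pole in the direction $g_*e$, as required.

{\em Handles, for $n\leq2$.} Here $K=U(n)$. Choose a second point $p'\in W-S$ on
the same component with $df(p')\neq0$. Choose a coordinate $w$ and a branch at
$p'$, and $\hat g\in G^0_{\eps_0}$ with $\hat g(0)=f(p')$. Put $a(z)=g^{-1}(f)$ and
$b(w)=\hat g^{-1}(f)$. We can choose $\hat g$ so that $a'(0)$ and $b'(0)$ span
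$\cc^n$, and so that $P:=(\sigma/dz)(p)(g_*b'(0))$ is nonzero.

Now let $a,b$ vary, and consider the function $a(z)+b(w)$ on the curve
$(z-s_1)(w-s_2)=t$ in a bidisc. On annuli around $p$ and $p'$ it gives the pair of
maps
\begin{equation}\label{handle}
g\Big(a(z)+b\big(s_2+\frac{t}{z-s_1}\big)\Big),\qquad
\hat g\Big(a\big(s_1+\frac{t}{w-s_2}\big)+b(w)\Big).
\end{equation}
If $t\neq0$ these extend over a handle joining the annuli, with transition
elements $g$ and $\hat g$. If $t=0$ they extend over the two original discs. The
tangent vectors at $f$ are the pairs
$$
g_*\big(\dot a(z)+\dot b(0)+(\dot s_2+\dot t/z)\,b'(0)\big),\qquad
\hat g_*\big(\dot a(0)+\dot b(w)+(\dot s_1+\dot t/w)\,a'(0)\big).
$$
When $\dot t=0$, the constant terms inside the parentheses differ by
$\dot s_2b'(0)-\dot s_1a'(0)$, which is an arbitrary vector. So we get all pairs
of holomorphic sections. The polar part coming from $t$ pairs with $\sigma$ to
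give $P+Q$, where $Q$ is the residue at $p'$. Replacing $\hat g$ by
$\hat g\lambda^{-1}$ with $\lambda\in Z$ changes this to $\lambda P+\lambda^{-1}Q$,
which is nonzero for some $\lambda$.

In both cases the points can avoid any given finite set. By induction we find
finitely many slits or handles, at distinct points, whose polar parts span
$H^1(C,\Tt)$. We fix them for the rest of the proof.

\subsect{The patching equation}

Scale the coordinates at the points of $S$ and at the points just chosen, so
that the closed discs $|z|\leq2$ are small and disjoint. Let $C_0$ be the
complement of the discs $|z|<1$. Call the annuli $1\leq|z|\leq2$ the {\em
collars}. All functions and sections on these compact sets will be continuous,
and holomorphic in the interior. They form Banach spaces under the sup norm.

We first describe the sections over $C_0$. Let $Y_{\rho'}$ be the flat
$\check D$-bundle on $C-S$ defined by a representation $\rho'$ in $G_\cc$, and let
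$\rho'$ range over a small polydisc $B$ around $\rho$. Grauert's theorem
\cite{Grauert} says that topologically isomorphic principal bundles on a Stein
manifold are holomorphically isomorphic. Applied on $(C-S)\times B$, it gives
bundle isomorphisms $\Psi_{\rho'}:Y_\rho\to Y_{\rho'}$, holomorphic in $\rho'$. We
may assume that $\Psi_\rho$ is the identity.

The section $f$ reduces the structure group of $Y_\rho$ to the stabilizer of $0$.
Vector bundles on $C-S$ have no $H^1$, so it reduces further to the linear part
of this stabilizer. Thus the total space of $\Tt|_{C-S}$ is an open subset of
$Y_\rho$, with $f$ as the zero section. Our unknown over $C_0$ is
$\Psi_{\rho'}(F)$, where $F$ is a small section of $\Tt$.

On each collar we also have a section $L$ coming from the inside. At a slit or a
handle it is (\ref{slit}) or (\ref{handle}), with $g,\hat g$ replaced by nearby
elements $g',\hat g'$. At a point $x\in S$ which is not in a node it is
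$h'_x(z^{A'_x}a(z))$. At a node $x,y$, with coordinates $z,w$, it is the
restriction to the two collars of
\begin{equation}\label{neck}
h'_x\big(z^{A'_x}a(z)+w^{A'_y}b(w)\big)\qquad\mbox{on the neck }\ zw=\eta .
\end{equation}
Here $\eta>0$ is small and $\log z+\log w=\log\eta$. Both summands are multiplied
by $e^{2\pi iA'_x}$ on going around the neck. The matrices are positive definite.
So as $\eta\to0$ the second summand tends to zero on the $z$-collar and the first
tends to zero on the $w$-collar, uniformly for bounded $a,b$. We use these limits
to define $L$ when $\eta=0$.

In every case $L$ has the monodromy prescribed by $\rho'$, so it is a section of
$Y_{\rho'}$ on the collar. The equation to be solved is
$$
\Phi:=\Psi_{\rho'}^{-1}(L)-F=0\qquad\mbox{on all the collars.}
$$
The unknown $X$ consists of $F$, the functions $a,b$, and the complex numbers
$s,s_1,s_2,t$ in the various slits and handles. The parameter $\pi$ consists of
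the perturbation, the elements $g',\hat g'$, and $\eta$. The original curve, with
$\eta=0$, is a solution $(X_0,\pi_0)$. Near it, $\Phi$ is holomorphic in $X$, and
both $\Phi$ and $D_X\Phi$ are continuous in $(X,\pi)$.

We claim that $D_X\Phi(X_0,\pi_0)$ is onto. A section $\xi$ of $\Tt$ on the
collars is a \v Cech cocycle for the covering of $C$ by the interiors of $C_0$
and of the discs. After subtracting derivatives in the directions $t$, we may
assume that its class in $H^1(C,\Tt)$ is zero. Then $\xi=\xi_1-\xi_0$, with
$\xi_1$ holomorphic on the open discs and $\xi_0$ holomorphic on the interior of
$C_0$. This equation shows that both extend continuously to their boundaries.
Now $\xi_0$ is a variation of $F$, and by construction $\xi_1$ is a variation of
$L$. This proves the claim.

The implicit function theorem for a surjective differential \cite{Graves} now
gives a solution $X(\pi)$ for every $\pi$ near $\pi_0$, with $X(\pi)\to X_0$ as
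$\pi\to\pi_0$. We take $\eta>0$, and we take $g',\hat g'$ in $\Gamma_\eps$. This
is possible by density if $\eps_0=1$ and by Lemma \ref{approx} if $\eps_0=0$.
Note that $r$ commutes with dilations, so it lies in $\Gamma_\eps$ when $n\geq3$.
The solution is therefore a holomorphic section of a flat $\check D$-bundle with
structure group $\Gamma_\eps$. The new singular points have powers of reflections
as local monodromies, so they are not ends.

Finally we check that the values lie in $D_\eps$. Over $C_0$ this holds on a
compact fundamental domain, because the section is close to $f$ there, and hence
it holds everywhere by equivariance. For the same reason the branches are
nonconstant. On a disc, neck or handle, the section has the form $h(u)$, where
$h\in G_\eps$ and $u$ is a bounded multivalued map to $\cc^n$ with monodromy in
$K$. The function $\|u\|$ is single valued, bounded, and subharmonic off a finite
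set. It is less than $1/\eps$ on the boundary, and so it is less than $1/\eps$
everywhere. This completes the proof of Proposition \ref{deform}.
\eop

Say that a list of conjugacy classes is {\em balanced} if its entries can be
arranged in mutually inverse pairs.

\begin{corollary}\label{glue}
If there is a $\Gamma$-curve with balanced boundary, then there is a connected
closed $\Gamma$-curve.
\end{corollary}
{\em Proof:} For each pair of ends $x,y$, change the branch at $y$ by an element
of $\Gamma$ so that the two local monodromies are inverse. We can then take
$h_x=h_y$, and it follows that $A_x+A_y=I$. Apply the proposition to these nodes,
with the data $\rho,h_x,A_x$ unchanged, and keep one component of the result.
\eop

\begin{corollary}\label{move}
Let $C$ be a connected closed $\Gamma$-curve with marked points $x_1,\ldots,x_m$
and a branch at each. Let $W\subset C$ be open and nonempty. There are
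neighborhoods $O_i$ of $f(x_i)$ such that any points $P_i\in O_i$ are the values
at the $x_i$ of a connected closed $\Gamma$-curve. Its surface and flat bundle
differ from those of $C$ only in small discs in $W$.
\end{corollary}
{\em Proof:} Apply the proposition, changing only the elements $h_{x_i}$.
\eop

\sect{Triangles}

By a {\em triple} we mean an element $\bt=(h_0,h_1,h_2)$ of $G_\cc^3$. If its
entries lie in $\Gamma_\eps$, let $\partial\bt$ be the list of the
$\Gamma_\eps$-conjugacy classes of
$$
h_0h_1^{-1},\qquad h_1h_2^{-1},\qquad h_2h_0^{-1}.
$$
It is unchanged if all the $h_j$ are multiplied on the left, or on the right, by
one element of $\Gamma_\eps$.

Suppose now that the $h_j$ lie in $H$, and write $h_j^{-1}(z)=\nu_jz+c_j$. In this
section $j,k,l$ stand for $0,1,2$ in some order. We call $\bt$ a {\em flat
triangle} if the $\nu_j$ are distinct and the divided difference
$$
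v=v(\bt):=\sum_j\frac{c_j}{(\nu_j-\nu_k)(\nu_j-\nu_l)}
$$
is nonzero. In this case $h_jh_k^{-1}$ is the rotation with multiplier
$\nu_k/\nu_j$ and center $m_{jk}=-(c_j-c_k)/(\nu_j-\nu_k)$. We have
$m_{jk}-m_{jl}=(\nu_l-\nu_k)v$, so there is a point $m$ with
$$
m_{jk}=m+\nu_lv .
$$
Thus $m_{20},m_{01},m_{12}$ are the vertices of an oriented triangle in the
complex line $m+\cc v$. Its signed area is
$$
a(\bt)=|v|^2\cdot\big(\mbox{signed area of the triangle }\nu_0,\nu_1,\nu_2\big),
$$
which is nonzero.

Number the sides so that side $j$ goes from $m_{j-1,j}$ to $m_{j,j+1}$, with
indices modulo $3$. Let $s_j$ be the antiholomorphic symmetry of the line across
side $j$. In the coordinate $m+\zeta v$ it is
$\zeta\mapsto\nu_k+\nu_l-\nu_k\nu_l\bar\zeta$. So $s_js_k$ has center $m_{jk}$ and
multiplier $\nu_k/\nu_j$, and it is the restriction of $h_jh_k^{-1}$.

This gives a normal form. Suppose that $\lambda\in K^0\ltimes\cc^n$ carries the
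triangle into a complex line $\ell$ through the origin, which we identify
isometrically with $\cc$. Now use $s_j$ for the symmetries of the moved triangle.
Let $g_j$ be the unique element of $H$ which acts on $\ell$ by
$z\mapsto s_j(\bar z)$. The elements $g_jg_k^{-1}$ and
$\lambda h_jh_k^{-1}\lambda^{-1}$ of $H$ agree on $\ell$, so they are equal. Hence
\begin{equation}\label{normal}
g_j=\lambda h_j\mu\qquad(j=0,1,2)
\end{equation}
for a single element $\mu\in K^0\ltimes\cc^n$.

\begin{lemma}\label{hexagon}
Let $\bt$ be a flat triangle and put $o_j=h_j(0)$. The integral of the Euclidean
K\"ahler form over the hexagon $o_0\,m_{01}\,o_1\,m_{12}\,o_2\,m_{20}$ is
$2a(\bt)$.
\end{lemma}
{\em Proof:} Move the hexagon by $\lambda$. The integral is the sum of the
integrals for its projections to $\ell$ and to $\ell^\perp$. The second is zero,
because every $m_{jk}$ projects to $0$. By (\ref{normal}), the projection of $o_j$
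to $\ell$ is $s_j(Q)$ for a point $Q$ independent of $j$. So the triangle
$m_{j-1,j},\,s_j(Q),\,m_{j,j+1}$ has the same signed area as the triangle
$m_{j-1,j},\,m_{j,j+1},\,Q$. These three areas add up to $a(\bt)$. The middle
triangle $m_{20},m_{01},m_{12}$ contributes another $a(\bt)$.
\eop

\subsect{Cancelling the negative triangles}

Call a list of flat triangles $\bt_1,\ldots,\bt_M$ {\em fillable} if there are
neighborhoods $U_i$ of $\bt_i$ in $G_\cc^3$, an integer $q\geq1$, and $\eps_1>0$
with the following property. For $0<\eps<\eps_1$ and any
$\bt'_i\in U_i\cap\Gamma_\eps^3$, there is a $\Gamma_\eps$-curve whose boundary
consists of $q$ copies of each $\partial\bt'_i$ and a balanced list. A union of
fillable lists is fillable, as one sees by taking several copies of the curves.

We are going to show that every list of positive total area is fillable. The
first step takes place in the plane. Its second half is a classical construction
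of branched surfaces, for which compare \cite{EM}.

\begin{lemma}\label{plane}
Let $\Delta_1,\ldots,\Delta_M$ be oriented triangles in $\cc$ whose signed areas
have positive sum. There are a compact bordered Riemann surface $R$ with corners
and a holomorphic map $\psi:R\to\cc$, nonconstant on each component, with the
following property. For some $q\geq1$, the oriented boundary circles of $R$ are
mapped bijectively onto the boundaries of $q$ translates of each $\Delta_i$, with
one circle for each translate.
\end{lemma}
{\em Proof:} Suppose the triangles lie in $[-c,c]^2$. Let $a_+>a_-$ be the total
unsigned areas of the positive and of the negative ones. Put $Q_-=[-L,L]^2$ and
$Q_+=[-L-2c,L+2c]^2$, with $L$ so large that
$$
a_+/{\rm area}(Q_+)>a_-/{\rm area}(Q_-).
$$
Divide each of these squares into $q=m^2$ equal cells. Translate each positive
triangle by one vector from each cell of $Q_+$, and each negative triangle by one
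vector from each cell of $Q_-$. Choose the vectors generically, so that the
boundaries meet only in transverse double points away from the vertices. Let $w$
be the sum of their winding numbers.

The number of translates of $\Delta_i$ containing a point $P$ is
$$
m^2\cdot\frac{{\rm area}\big((P-\Delta_i)\cap Q_\pm\big)}{{\rm area}(Q_\pm)}+O(m),
$$
uniformly in $P$. If $P$ lies in a negative translate, then
$P-\Delta_i\subset Q_+$ for every $i$. So for large $m$ we have $w(P)>0$ at such
points. It follows that $w\geq0$ everywhere.

For $j\geq1$ let $R_j$ be the closure of $\{w\geq j\}$. Across a side, $w$ jumps by
one and has its larger value on the left. So each arc of a side between crossings
bounds exactly one $R_j$, with the correct orientation. At a crossing, the four
sectors carry the values $j-1,j,j+1,j$ for some $j\geq1$. Thus $R_j$ contains
three of the sectors and $R_{j+1}$ contains one. Cut both surfaces along a short
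segment running from the crossing into their common sector, and reglue them
crosswise. This makes a simple branch point at the far end of the segment, and
each of the two boundary arcs now goes straight through the crossing. Doing this
at every crossing turns the disjoint union of the $R_j$ into $R$.
\eop

\begin{lemma}\label{line}
A list of flat triangles of positive total area is fillable if all the lines
$\cc v(\bt_i)$ are $K^0$-conjugate.
\end{lemma}
{\em Proof:} Move the triangles into one line $\ell\cong\cc$ and apply Lemma
\ref{plane}. For each of the translates we have the normal form (\ref{normal}),
which attaches an element $g_j\in H$ to each side.

Let $C=R\cup\overline R$ be the double of $R$, and let $S$ be the set of corners.
Define a flat bundle on $C-S$ which is trivial over each half and has transition
element $g_j$ across the corresponding side. Put $f=\psi$ on $R$ and
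$f=\overline\psi$ on $\overline R$. By Schwarz reflection, the continuation of
$\psi$ across side $j$ is $s_j(\psi)=g_j(\overline\psi)$. So this is a
$G_0$-curve. A positive loop around the corner between sides $j$ and $j+1$ leaves
$R$ through side $j$ and returns through side $j+1$. Its monodromy is the
rotation $g_jg_{j+1}^{-1}$, whatever the sign of the triangle.

Now let $\eps$ be small, and let $\bt'=(h'_0,h'_1,h'_2)\in\Gamma_\eps^3$ be close
to one of our flat triangles. For each translate of that triangle, choose
$\lambda',\mu'\in\Gamma_\eps$ close to $\lambda,\mu$ by Lemma \ref{approx}(i), and
replace $g_j$ by $\lambda'h'_j\mu'$. Do this for every member of the list. The
sides are disjoint in $C-S$, so there is no cocycle condition to check. We get a
flat bundle with group $\Gamma_\eps$ whose local monodromies make up $q$ copies of
each $\partial\bt'_i$. By Lemma \ref{approx}(ii) it defines a small perturbation
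in the sense of \S 4. Proposition \ref{deform} gives the required curve.
\eop

For the ball all lines are conjugate, and we are done. For the other domains one
more step is needed.

\begin{proposition}\label{fill}
Every list of flat triangles of positive total area is fillable.
\end{proposition}
{\em Proof:} We use induction on $\sum_i({\rm rank}\,v(\bt_i)-1)$. If this is zero,
Lemma \ref{line} applies. Otherwise choose a member $\bt$ whose vector has rank at
least two. By the polydisc theorem, $v(\bt)$ is $K^0$-conjugate to an orthogonal
sum $v=v_1+v_2$, where $v_1$ has rank one and $v_2$ has smaller rank than $v$.
Moreover $\lambda_1v_1+\lambda_2v_2$ is $K^0$-conjugate to $v$ whenever
$|\lambda_1|=|\lambda_2|=1$.

Put $X=(v_1+v_2)/2$ and $Y=(v_2-v_1)/2$. Define four elements of $H$ by
$$
h_p^{-1}(z)=i^pz+i^{2p}X+i^{3p}Y\qquad(p=0,1,2,3),
$$
where $i=\sqrt{-1}$. The triple which omits $h_p$ has vector $X-i^pY$. So the four
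oriented faces of this tetrahedron are flat triangles, as follows:
$$
\begin{array}{c|c|c}
\mbox{face}&\mbox{vector}&\mbox{area}\\ \hline
(1,2,3)&v_1&|v_1|^2\\
(0,1,3)&v_2&|v_2|^2\\
(0,3,2)&\big((1+i)v_1+(1-i)v_2\big)/2&-|v|^2/2\\
(0,2,1)&\big((1-i)v_1+(1+i)v_2\big)/2&-|v|^2/2
\end{array}
$$
Their total area is zero. Approximate the four $h_p$ by elements of
$\Gamma_\eps$. The boundaries of the resulting faces form a balanced list, since
every edge occurs once in each direction. It is therefore enough to show that our
list becomes fillable when the four faces are added to it.

Choose $\delta>0$ smaller than $|a(\bt)|$ and smaller than the total area. Scale
$X$ and $Y$, and reverse all four faces if necessary, so that the last two faces
have total area $\delta-a(\bt)$. These two faces and $\bt$ form a list of area
$\delta$, which is fillable by Lemma \ref{line}. What remains is the original
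list with $\bt$ replaced by the first two faces. It has positive total area, and
it is fillable by induction.
\eop

\sect{Cutting up a cycle}

We now use the hypothesis on the Toledo class. Fix a Riemannian metric on
$G_\cc$.

\begin{proposition}\label{cut}
Suppose $\kappa_\Gamma\neq0$. There are a compact set $\Kk$ of flat triangles, an
integer $T_1\geq1$ and a number $c>0$ with the following property. For each large
integer $N$, with $\eps=1/N$ and $T=T_1N^2$, there are triples
$\bt'_i\in\Gamma_\eps^3$ and $\bt_i\in\Kk$, $1\leq i\leq T$, such that:
\begin{enumerate}
\item the largest distance between $\bt_i$ and $\bt'_i$ tends to zero as
$N\to\infty$;
\item the union of the lists $\partial\bt'_i$ is balanced;
\item the mean of the areas $a(\bt_i)$ is at least $c$.
\end{enumerate}
\end{proposition}
{\em Proof:} Choose a connected closed oriented surface $\Sigma$ and a
representation $\rho:\pi_1(\Sigma)\to\Gamma$ with Toledo number $\theta>0$. Then
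$\Sigma$ is not a sphere, and we may replace it by a covering of any degree. So
assume that $\rho$ has values in $G^0$. A smooth equivariant map to $D=G^0/K^0$
gives a principal $K^0/Z$-bundle on $\Sigma$. This bundle is classified by an
element of $H^2(\Sigma,\pi_1(K^0/Z))$, and so it becomes trivial on a further
covering. We may thus assume that there is a smooth equivariant map
$F:\tilde\Sigma\to G^0/Z$.

Fix a smooth triangulation of $\Sigma$ with $T_1$ triangles, and divide each into
$N^2$ in the standard way. The edges have length $O(\eps)$. At most $V$ triangles
meet at a vertex, where $V$ does not depend on $N$. For the vertices $x$ of
$\tilde\Sigma$, choose representatives $F_x\in G^0$ of $F(x)$ equivariantly. If
$x,y$ are adjacent, then $F_x^{-1}F_y=T^1_wu$ with $w=O(\eps)$ and $u$ within
$O(\eps)$ of $Z$.

From now on we transport everything to $G_\eps$. The element $F_x^{-1}F_y$ becomes
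$T^\eps_{w/\eps}u$, which is within $O(\eps)$ of a fixed compact subset of $H$. For
each triangle of $\Sigma$ choose a lift, with vertices $x_0,x_1,x_2$ in positive
order. Choose $d_0,d_1,d_2$ in that compact subset, with $d_j$ within $O(\eps)$ of
$F_{x_0}^{-1}F_{x_j}$.

The triples $(d_j)$ may be degenerate, so we adjust them. To each vertex $x$ of
$\Sigma$ we attach $\eta_x\in H$, with $\eta_x^{-1}(z)=\mu_xz+b_x$ and
$|b_x|\leq1$, and we consider the triples $(d_j\eta_{x_j})$. Fix a small
$\delta>0$ and order the vertices. First choose the $\mu_x$ one after another, so
that $|\nu_j-\nu_k|\geq\delta$ in every triple. At each step this excludes at most
$2V$ arcs of length $O(\delta)$. Next choose the $b_x$ one after another, so that
$|v|\geq\delta$ in every triple. The coefficient of $b_{x_j}$ in $v$ is a scalar of
modulus at least $1/4$. So at the last vertex of a triangle, the condition for
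that triangle excludes a ball of radius at most $4\delta$. Both choices are
possible if $\delta$ is small in terms of $V$. The triples $(d_j\eta_{x_j})$ then
lie in a compact set of flat triangles which does not depend on $N$.

If $\eta_x=T^0_yu$, put $\eta^\eps_x=T^\eps_yu$. By density we can choose
$h_x\in\Gamma_\eps$, equivariantly for the vertices of $\tilde\Sigma$, with
$(F_x\eta^\eps_x)^{-1}h_x$ within $\eps$ of the identity. To each triangle attach
$$
\bt'=\big(h_{x_0}^{-1}h_{x_j}\big)_{j=0,1,2},\qquad
\bt=\big((d_0\eta_{x_0})^{-1}d_j\eta_{x_j}\big)_{j=0,1,2}.
$$
The triples $\bt$ lie in a fixed compact set $\Kk$ of flat triangles, and (1)
holds. The class of $h_xh_y^{-1}$ depends only on the oriented edge $xy$ of
$\Sigma$, and reversing the edge inverts it. Each edge occurs in two triangles
with opposite orientations. This gives (2).

For (3), let $\Ar_\eps$ be the function $\eps^{-2}\Ar$ transported to $D_\eps$. It
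is $G_\eps$-invariant, and it converges on compact sets to the Euclidean
symplectic area. Put $o_x=h_x(0)$. Computing the Toledo number with a map which
is geodesic on the edges, we find
$$
\eps^{-2}\theta=\sum\Ar_\eps(o_{x_0},o_{x_1},o_{x_2}),
$$
the sum being over the triangles of $\Sigma$. By (1) and Lemma \ref{approx}(ii),
for large $N$ the element $h_xh_y^{-1}$ attached to an edge has a unique fixed
point $m_{xy}=m_{yx}$. The quantities $\Ar_\eps(o_x,m_{xy},o_y)$ change sign when
the edge is reversed. So without changing the sum, we may replace each triangle
by the hexagon with these three extra vertices.

Translate that hexagon by $h_{x_0}^{-1}$. It is then uniformly close to the
hexagon of $\bt$, so by Lemma \ref{hexagon} its area is $2a(\bt)+o(1)$. There are
$T_1\eps^{-2}$ terms. Hence the mean of the $a(\bt)$ tends to $\theta/(2T_1)>0$.
\eop

\sect{Proof of the theorem}

Suppose $\kappa_\Gamma\neq0$, and take the triples of Proposition \ref{cut}. Their
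number grows with $N$, so we arrange them in groups of fixed size. Let $c'$ be a
bound for $|a|$ on $\Kk$. Choose $M$ with $Mc-2c'\geq1$, and let $N$ be a multiple
of $M$. Sort the triples by area and deal them out cyclically into $T/M$ groups of
$M$. By telescoping, the total areas of two groups differ by at most $2c'$. So
each group has total area at least $1$.

The lists in $\Kk^M$ of total area at least $1$ form a compact set, and each is
fillable by Proposition \ref{fill}. Finitely many of the neighborhoods in the
definition of fillability cover this set. For large $N$, every group of the
$\bt'_i$ lies in one of them, and $\eps$ is below all the corresponding
thresholds. Take a common multiple of the integers $q$, and take the disjoint
union of suitable numbers of copies of the resulting curves. By Proposition
\ref{cut}(2), this $\Gamma_\eps$-curve has balanced boundary. Rescale it to a
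$\Gamma$-curve. Corollary \ref{glue} now gives a connected closed $\Gamma$-curve
$C$.

\subsect{Getting the whole group}

Choose a small disc $E\subset C-S$, a branch of $f$ on $E$, and distinct points
$x,y\in E$. Apply Corollary \ref{move} to these two points, with $W$ disjoint from
$E$. We get neighborhoods $O_x$ and $O_y$. The open set
$$
U=\{g\in G:\ g(f(y))\in O_y\}
$$
contains the identity and meets every component of $G$.

The set $\Gamma\cap U$ generates $\Gamma$. Indeed, let $\Gamma'$ be the subgroup it
generates. The closure of $\Gamma'$ contains a neighborhood of the identity, so it
contains $G^0$. Also $\Gamma'$ meets every component of $G$ which $\Gamma$ meets.
So for $\gamma\in\Gamma$ there is $\gamma'\in\Gamma'$ with
$(\gamma')^{-1}\gamma\in U$, and then $\gamma\in\Gamma'$. Since $\Gamma$ is finitely
generated, finitely many elements $\gamma_1,\ldots,\gamma_d$ of $\Gamma\cap U$
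generate it.

Choose distinct points $x_i,y_i\in E$ so close to $x,y$ that $f(x_i)\in O_x$ and
$\gamma_if(y_i)\in O_y$. For each $i$ we have a closed $\Gamma$-curve $C_i$,
containing a copy of $E$, whose branch there takes the values $f(x_i)$ at $x$ and
$\gamma_if(y_i)$ at $y$. At $y\in C_i$ replace this branch by its translate under
$\gamma_i^{-1}$. Then $x_i\in C$ and $x\in C_i$ form a node, and so do $y_i\in C$
and $y\in C_i$. Apply Proposition \ref{deform} to the disjoint union of $C$ and
the $C_i$, with $W$ disjoint from all the copies of $E$. The result is a connected
closed $\Gamma$-curve. A loop through the two necks of $C_i$ has monodromy
$\gamma_i^{\pm1}$ with respect to the branch on $E\subset C$. So the monodromy
group is $\Gamma$.

Suppose that points $P_1,\ldots,P_m\in D$ are given. Apply Corollary \ref{move} to
any $m$ marked points of the new curve. By density each $O_i$ contains a
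$\Gamma$-translate of $P_i$, and we take these translates as the values. The
monodromy group is still $\Gamma$. So the image of the equivariant map is
$\Gamma$-invariant, and it contains the $P_i$.

It remains to remove the singular points. Let $e\geq2$ be a common multiple of the
orders of the local monodromies. Enlarge $S$ by at least one ordinary point, so
that its cardinality is divisible by $e$. There is a cyclic covering of degree $e$
which is totally ramified over $S$ and unramified elsewhere. On this covering the
local monodromies are trivial. So the flat bundle and the bounded section extend,
and by the maximum principle the values remain in $D$. The covering group is
generated by a loop around one of the added points, and that loop has trivial
monodromy. Hence the monodromy group has not changed. This proves Theorem
\ref{main}.
\eop

\subsect{Examples}

The Toledo class of a group is nonzero as soon as that of a subgroup is. This
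makes the criterion easy to check.

\begin{corollary}
Let $\Gamma\subset PU(2,1)$ be finitely generated and dense. Suppose that it
contains the image of a surface group representation with nonzero Toledo number,
or that it contains a cocompact lattice. Then $\Gamma$ is the monodromy group of a
period map on a projective curve.
\end{corollary}
\eop

For the next statement we use the standard diagonal forms with coefficients
$\pm1$. We write $O^+(2,n)$ for the subgroup of $O(2,n)$ which preserves the
domain.

\begin{corollary}
Let $N\geq2$. Let $\Gamma$ be the image in $G$ of $U(n,1)(\zz[i,1/N])$ with
$n\geq2$, or of $O^+(2,n)(\zz[1/N])$ with $n\geq3$. Then $\Gamma$ is the monodromy
group of a period map on a projective curve. The adjoint local system is a
polarized variation of rational Hodge structure with no invariant lattice.
\end{corollary}
{\em Proof:} We use three standard facts from \cite[Chapters 4, 5, 7]{PR}. First,
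these $S$-arithmetic groups are finitely generated. Second, they are dense by
strong approximation, since the forms are isotropic at every prime. Third, the
integral points of a $\qq$-anisotropic semisimple group form a cocompact lattice.

Changing the sign of one of the $n$ coordinates of like sign is a reflection. The
Hermitian form contains the subform $\langle3,-1\rangle$, and the quadratic form
contains $\langle1,1,-3\rangle$. Both subforms are anisotropic, because $3$ is not
a sum of two rational squares. So $\Gamma$ contains a cocompact Fuchsian group
acting on a holomorphic disc in $D$, and $\kappa_\Gamma\neq0$. The theorem now
applies. An invariant lattice would force $\Gamma$ to be discrete.
\eop

\sect{An open problem: groups without reflections}

I don't know whether Theorem \ref{main} holds when $n\geq3$ and $\Gamma$ contains
no reflection. The constructions of \S\S 5--7 make sense for every irreducible
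domain, and they use the extra hypothesis only through Proposition \ref{deform}.
The proof of that proposition does not extend to torsion-free groups. For a period
map on a curve of genus $g$, Riemann-Roch gives the expected dimension
$$
(3-n)(g-1)+\deg f^*T_D
$$
for the deformations with fixed monodromy, and the degree here is negative. Adding
handles therefore helps only when $n\leq2$.

\medskip
{\bf Question:} Let $n\geq3$, and let $\Gamma\subset PU(n,1)$ be the image of a very
general dense representation of a surface group with nonzero Toledo number. Is
$\Gamma$ the monodromy group of a period map on some compact curve?
\medskip

A negative answer would exhibit a restriction on monodromy groups which is seen
neither by the Zariski closure nor by the Toledo class.

\end{document}
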